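\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Mfrak}{\mathfrak{M}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}

\title{Undecidability of addition and perfect powers\\ in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every function field of characteristic zero, including $\C(x)$, is undecidable in the language of addition and a predicate for perfect powers. This structure defines the integers and a family consisting of all its finite subsets. We also prove a form of B\"uchi's problem in several variables, which defines multiplication from any set lying between the $n$-th powers and the powerful functions.
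\end{abstract}

\tableofcontents

\section{Introduction and results}

The following old question motivates this paper.

\begin{problem}\label{Pure}
Is the first-order theory of the field $\C(x)$ undecidable? Is its positive existential theory, with a constant for $x$, undecidable?
\end{problem}

Both kinds of undecidability hold for $\mathbb{R}(x)$ (see \cite{RRobinson, Denef}) and for complex function fields in two or more variables (see \cite{KimRoush, Eisentraeger}). First-order undecidability holds for all function fields of positive characteristic (see \cite{ES}). For complex curves both questions are open; see \cite{Scanlon} for a recent discussion.

Let us fix some notation. Throughout, $C$ is a smooth, projective, geometrically irreducible curve of genus $g$ over a field $K$ of characteristic zero, $L=K(C)$, and $x\in L$ is non-constant. Every finitely generated transcendental extension of a field of characteristic zero is such an $L$. An element of $L$ is \emph{$k$-powerful} if it is $0$ or all its zeros have multiplicity at least $k$; \emph{powerful} means $2$-powerful. A \emph{perfect power} is an element $y^m$ with $y\in L$ and $m\ge2$. We include $0$ in $\N$.

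Pasten \cite{Pasten} solved B\"uchi's problem for $n$-th powers in function fields. He deduced that $\C[x]$ is undecidable with addition, multiplication by $x$, and any one of four predicates related to powers; see also Garcia-Fritz \cite{Garcia}. The same predicates make sense in $L$.

\begin{problem}\label{Four}
Let $A\subseteq L$ be the set of
\begin{enumerate}
\item powerful elements, or
\item $k$-powerful elements, for fixed $k\ge 2$, or
\item perfect powers, or
\item $k$-th powers, for fixed $k\ge2$.
\end{enumerate}
Is the theory of $\Mfrak_A=(L;0,1,+,A)$ undecidable?
\end{problem}

B\"uchi's method defines multiplication and then appeals to the undecidability of the ring, which is not available for $\C(x)$. We answer Problem \ref{Four} positively in cases 1, 2 and 3, for every $L$. The three cases are covered by the following statement, which is our main result.

\begin{theorem}\label{Main}
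Let $A$ be any set of powerful elements of $L$ which contains all $p$-th powers for infinitely many primes $p$. Then the following hold in $\Mfrak_A$.
\begin{enumerate}
\item[(i)] Multiplication is positive existentially definable with the parameters $x$ and $x^2$.
\item[(ii)] With the same parameters, there is a definable family whose members are exactly the finite subsets of $L$.
\item[(iii)] The set $\N$ and its multiplication are definable without parameters, so the theory of $\Mfrak_A$ is undecidable. With constants for $x$ and $x^2$, the $\exists\forall$-theory is already undecidable.
\item[(iv)] If $K$ is algebraically closed, then $K$, $K[x]$ and the local ring of every point of $C$ are definable with parameters.
\end{enumerate}
\end{theorem}

We do not settle Problem \ref{Pure}, nor case 4 of Problem \ref{Four}; in that case $\Mfrak_A$ is interdefinable with the field once $x$ and $x^2$ are named. The theorem does locate a boundary. Let $A$ consist of the $p$-th powers for $p$ in a non-empty set of primes. If this set is finite, $\Mfrak_A$ is again interdefinable with the field. If it is infinite, however sparse, $\Mfrak_A$ defines arithmetic.

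The idea behind (ii) is that of G\"odel's $\beta$-function, applied to exponents. By the Chinese remainder theorem, a single $w$ can make $w(u-z)$ a perfect power for every $u$ in a given finite set, with a different prime for each $u$. The Riemann--Hurwitz formula and a rigidity argument then limit the other solutions.

Part (i) needs a new form of B\"uchi's problem. The theorem of \cite{Pasten} says that a monic $F\in L[t]$ of degree $n$ with many $n$-powerful values at constants either has constant coefficients or equals $(t+\nu)^n$. This fails for $n\ge 3$ if the values are only known to be powerful. Indeed, for any $M$ the polynomial
$$
F(t)=(t+x)(t+y)^{n-1},\qquad y=x+\prod_{\lambda=1}^M(x+\lambda),
$$
takes $(n-1)$-powerful values in $K[x]$ at $t=1,\ldots,M$. Rigidity is restored by using more variables. Given $u=(u_0,\ldots,u_N)$ and $Q=\sum_{i\le N}c_iT^i$, write $Q[u]=\sum c_iu_i$.

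\begin{theorem}\label{Buchi}
Let $n\ge2$ and
$$
M=M(n,g)=5n+1+n(2n^3+1)\binom{3n}{n}(4g+n+1).
$$
Let $u=(u_0,\ldots,u_{2n^2})$ be a tuple in $L$ with $u_0=1$. Suppose that $(P^n)[u]$ is powerful for every $P=a_0+a_1T+\cdots+a_{2n}T^{2n}$ with all $a_i\in\{1,\ldots,M\}$. Then either all the $u_i$ are constant, or $u_i=u_1^i$ for all $i$.
\end{theorem}

Earlier results on powerful values of polynomials in one variable are in \cite{Vojta2000, Pasten, Pasten2013, AHW, PastenWang}, and our Lemma \ref{OneVariable} is a ramification estimate of the same kind as theirs. The additional point is algebraic. Unless the form $(P^n)[u]$ is an $n$-th power, its repeated factors are determined by its simple factors. They therefore cannot be chosen to hide the simple zeros, as $t+y$ does above.

In cases 1 and 2 of Problem \ref{Four}, the predicate detects a semilocal ring directly. A theorem of Moret-Bailly \cite{MB} then gives the analogue of Hilbert's tenth problem.

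\begin{theorem}\label{Tenth}
Let $A$ be a set of powerful elements of $L$ which contains all $k$-powerful elements for some $k\ge2$. Then the positive existential theory of $\Mfrak_A$, with a suitable finite set of constants, is undecidable.
\end{theorem}

Finally, Theorem \ref{Buchi} gives undecidability with a gap between the positive and the negative instances. Over $\Z$ we need the following case of a conjecture of Vojta \cite{Vojta1998}. Here $h$ is the absolute logarithmic height.

\begin{conjecture}\label{V}
Let $n,M\ge1$ and $\epsilon>0$. For all algebraic numbers $\rho\notin\{1,\ldots,M\}$ such that $E=\Q(\rho)$ has degree at most $n$,
$$
(M-2-\epsilon)h(\rho)\le\frac{1}{[E:\Q]}\Bigl(\sum_{\lambda=1}^M\ \sum_{\ord_{\mathfrak p}(\rho-\lambda)>0}\log \mathrm{N}\mathfrak p+\log|\operatorname{disc}E|\Bigr)+O_{n,M,\epsilon}(1).
$$
\end{conjecture}

A proof of Vojta's conjecture was announced by Alp\"oge and a collaborator in December 2026; see the account in \cite{Report}. Wu \cite{Wu} has used their work to obtain an explicit solution of B\"uchi's original problem. We have not checked the announced proof, so we keep Conjecture \ref{V} as a hypothesis. It is used only in the case $R=\Z$ of the next theorem. An integer is called powerful if it is divisible by the square of each prime dividing it.

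\begin{theorem}\label{Gap}
Let $n\ge2$. Let $R=K[x]$, or let $R=\Z$ and assume Conjecture \ref{V}. Consider finite systems of linear equations with integer coefficients and constant terms in $\Z[x]$, respectively $\Z$. No algorithm accepts every system which has a solution in $n$-th powers of elements of $R$ and rejects every system which has no solution in powerful elements of $R$.
\end{theorem}

Pasten \cite{Pasten2013} showed that Vojta's conjecture implies B\"uchi's problem for $n$-th powers over number fields. What is new in Theorem \ref{Gap} is the gap.

\section{Proof of Theorem \ref{Buchi}}

\subsection{Setup of the proof}

Put $k=2n$. In this subsection and the next, $u=(1,u_1,\ldots,u_{kn})$ is a tuple in an arbitrary field of characteristic zero, with algebraic closure $\Omega$. Let $V_d$ be the space of polynomials over $\Omega$ of degree at most $d$. Define the linear form $\phi:V_{kn}\to\Omega$ by $\phi(Q)=Q[u]$, and let
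$$
G(a_0,\ldots,a_k)=G(P)=\phi(P^n),\qquad P=a_0+a_1T+\cdots+a_kT^k.
$$
This is a form of degree $n$, monic in $a_0$. Its coefficients are positive integer multiples of the $u_i$, and every $u_i$ occurs. We take all factors of $G$ to be monic in $a_0$. Let $G_1$ be the product of the irreducible factors of multiplicity one; it is defined over the field generated by the $u_i$.

We say that $\phi$ is \emph{concentrated at} $\tau\in\Omega$ if it vanishes on all multiples of $(T-\tau)^n$ in $V_{kn}$. In that case
\begin{equation}\label{Order}
\phi(Q)=\sum_{j=0}^s c_j\frac{Q^{(j)}(\tau)}{j!},\qquad c_s\ne0,\quad s<n,
\end{equation}
and we call $s$ the \emph{order} of $\phi$. There is at most one such $\tau$. Indeed, if $\tau\ne\tau'$ then $1$ is the sum of a multiple of $(T-\tau)^n$ and a multiple of $(T-\tau')^n$, both of degree less than $2n$, whereas $\phi(1)=1$.

We call $u$ \emph{trivial} if $u_i=u_1^i$ for all $i$. This is the case of order $0$.

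\subsection{The repeated factors of $G$}

\begin{lemma}\label{Repeated}
Let $H$ be an irreducible factor of $G$ over $\Omega$, of multiplicity $m\ge2$. Then $H(P)=P(\tau)$ for some $\tau\in\Omega$, and $\phi$ is concentrated at $\tau$.
\end{lemma}

\begin{proof}
Let $Z\subset V_k$ be the zero set of $H$. Let $Z^\circ$ be the dense open subset of $Z$ where neither $\partial H/\partial a_0$ nor $G/H^m$ vanishes. Take $P\in Z^\circ$ and let $\ell$ be the differential of $H$ at $P$. It is a linear form on $V_k$ with $\ell(1)\ne0$.

Comparing the coefficients of $z^m$ in the two expressions for $G(P+zQ)$, we get
$$
\phi(P^{n-m}Q^m)=c\,\ell(Q)^m\qquad(Q\in V_k)
$$
with $c\ne0$. Polarize this identity and evaluate at $(Q_1,Q_2,1,\ldots,1)$. The result is
$$
\phi(P^{n-m}Q_1Q_2)=c\,\ell(1)^{m-2}\ell(Q_1)\ell(Q_2).
$$
So $\ell(Q_1)\ell(Q_2)$ depends only on $Q_1Q_2$. In particular $\ell(1)\ell(T^{i+1})=\ell(T)\ell(T^i)$ for $i<k$, which gives
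$$
\ell(Q)=\ell(1)\,Q(\tau_P),\qquad \tau_P=\ell(T)/\ell(1).
$$
The function $P\mapsto\tau_P$ is regular on $Z^\circ$. Euler's identity gives $\ell(P)=0$, that is, $P(\tau_P)=0$. Differentiate this equation along a tangent vector $Q\in\ker\ell$ of $Z^\circ$. As $Q(\tau_P)=0$, we obtain
$$
P'(\tau_P)\,d\tau_P(Q)=0.
$$

Suppose that $\tau_P$ is not constant. Then the general $P\in Z$ has a multiple root, so $H$ divides the discriminant of binary forms of degree $k$. That discriminant is irreducible of degree $2k-2>n$, a contradiction. Hence $\tau_P$ is a constant $\tau$, and $Z$ is the hyperplane $P(\tau)=0$.

It follows that $\phi((T-\tau)^nQ^n)=0$ for all $Q\in V_{k-1}$. By polarization these $Q^n$ span $V_{(k-1)n}$, so $\phi$ is concentrated at $\tau$.
\end{proof}

\begin{lemma}\label{Recover}
Suppose that $u$ is not trivial and that $G\ne G_1$. Put
$$
b_i=\frac{\partial G_1}{\partial a_i}(1,0,\ldots,0)\qquad(0\le i\le k).
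$$
Then $G(P)=P(\tau)^mG_1(P)$ with $2\le m\le n$. Moreover, for some $1\le s<n$, the element $-(s+1)\tau$ is a quotient of two determinants of size $s+1$ with entries among the $\pm b_i$.
\end{lemma}

\begin{proof}
The factorization follows from Lemma \ref{Repeated} and the uniqueness of $\tau$. The order $s$ of $\phi$ is at least $1$, because $u$ is not trivial.

Let $\psi(Q)=n\phi(Q)-mQ(\tau)$. Differentiating the factorization at $P=1$ in the direction $T^i$ gives $b_i=\psi(T^i)$. By \eqref{Order}, $\psi$ vanishes on the multiples of $(T-\tau)^{s+1}$ and takes the value $nc_s\ne0$ at $(T-\tau)^s$. Write
$$
(T-\tau)^{s+1}=T^{s+1}+e_sT^s+\cdots+e_0.
$$
Since $2s+1\le k$, we get
$$
\sum_{j=0}^s b_{i+j}e_j=-b_{i+s+1}\qquad(0\le i\le s).
$$
The matrix of this system is that of the bilinear form $\psi(Q_1Q_2)$ on $V_s$. In the basis $(T-\tau)^i$, this form has entries $nc_s$ on the antidiagonal and zeros below it, so it is non-degenerate. Now apply Cramer's rule to $e_s=-(s+1)\tau$.
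\end{proof}

\subsection{Bounding the simple factors}

We return to the hypotheses of Theorem \ref{Buchi}. Extension of constants does not change multiplicities, so we may assume that $K$ is algebraically closed.

For a polynomial $F$ over $L$ with some coefficient equal to $1$, define
$$
h(F)=\sum_{q\in C}e_q(F),\qquad e_q(F)=-\min\{\ord_q c: c\text{ a coefficient of }F\}.
$$
By Gauss's lemma, $e_q$ and $h$ are additive on products of monic polynomials.

\begin{lemma}\label{OneVariable}
Let $F=F_1F_2\in L[t]$ have degree $n$, where $F_1$ and $F_2$ are monic and every root of $F_1$ is a simple root of $F$. If $F(\lambda)$ is powerful for $M$ distinct $\lambda\in K$, then
$$
(M-5n)\,h(F_1)\le 4ng+n(n+1)\,h(F).
$$
\end{lemma}

\begin{proof}
Moving factors to $F_2$, we may assume that $F_1$ has no root in $K$. We may also assume that $r=\deg F_1\ge1$. Discard the at most $n$ values of $\lambda$ which are roots of $F$.

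Let $\partial=d/dx$ act on coefficients, and let $W$ be the Sylvester determinant of $F_1$ and $\partial F_1$, both regarded as having degree $r$. For a root $\rho$ of $F_1$ we have
$$
(\partial F_1)(\rho)=-\partial\rho\cdot\frac{dF_1}{dt}(\rho)\ne0,
$$
so $W\ne0$.

Fix $q\in C$, with local ring $\Ocal$ and uniformizer $\pi$. Put $e=e_q(F_1)$ and $f=\pi^eF_1$, a primitive polynomial in $\Ocal[t]$. Let $m_{q,\lambda}=\ord_qf(\lambda)$. At most $r$ values of $\lambda$ have $m_{q,\lambda}>0$. For each $\lambda$ we have $\sum_qm_{q,\lambda}=h(F_1)$.

Consider the map
$$
\Ocal[t]_{<r}^{\,2}\to\Ocal[t]_{<2r},\qquad (a,b)\mapsto af+b\,\frac{df}{d\pi}.
$$
Its determinant is $\pm\pi^{2re}(dx/d\pi)^rW$. Evaluation at the values of $\lambda$ with $m_{q,\lambda}>0$ maps its cokernel onto $\bigoplus_\lambda\Ocal/\pi^{m_{q,\lambda}-1}$, by Lagrange interpolation. Comparing lengths and summing over $q$, we obtain
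\begin{equation}\label{Ramification}
\sum_{q,\lambda}\max\{0,m_{q,\lambda}-1\}\le 2r\,h(F_1)+r(2g-2)\le 2n\,h(F_1)+2ng.
\end{equation}

Let $\Sigma$ consist of the poles of the coefficients of $F$ and the zeros of $\Res(F_1,F_2)$. This resultant is non-zero and has at most $n\,h(F)$ poles, counted with multiplicity. So $|\Sigma|\le(n+1)h(F)$. If $q\notin\Sigma$ and $m_{q,\lambda}>0$, then $F_2(\lambda)$ is a unit at $q$, and therefore $m_{q,\lambda}=\ord_qF(\lambda)\ge2$. Hence at most $n(n+1)h(F)$ pairs $(q,\lambda)$ have $m_{q,\lambda}=1$.

Since $m\le2(m-1)$ for $m\ge2$, inequality \eqref{Ramification} gives
$$
(M-n)h(F_1)\le\sum_{q,\lambda}m_{q,\lambda}\le4n\,h(F_1)+4ng+n(n+1)h(F),
$$
as required.
\end{proof}

We now specialize $G$. Let $\Delta(a_1,\ldots,a_k)$ be the resultant of $G_1$ and $\partial G/\partial a_0$ with respect to $a_0$, with $\Delta=1$ if $G_1=1$. It is a non-zero polynomial of degree at most $n^2$. Call $\beta\in\{1,\ldots,M\}^k$ \emph{good} if $\Delta(\beta)\ne0$. For good $\beta$, every root of $G_1(t,\beta)$ is a simple root of $G(t,\beta)$. The next lemma holds over any field of characteristic zero.

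\begin{lemma}\label{Interpolation}
If $M>n^2+n$, there are $\binom{3n}{n}$ good points $\beta_j$ such that each coefficient of $G_1$ is a rational linear combination of the coefficients of the $G_1(t,\beta_j)$. The rational numbers involved depend only on the $\beta_j$.
\end{lemma}

\begin{proof}
Suppose that a polynomial of degree at most $n$ vanishes at all good points. Its product with $\Delta$ has degree less than $M$ and vanishes on $\{1,\ldots,M\}^k$, so the polynomial is zero. Thus the evaluations at good points span the dual of the space of rational polynomials of degree at most $n$ in $k$ variables. This space has dimension $\binom{3n}{n}$. Choose a basis among these evaluations, and apply it to the coefficient of each power of $a_0$ in $G_1$.
\end{proof}

For each $\beta_j$, the values $G(1,\beta_j),\ldots,G(M,\beta_j)$ are powerful, and $h(G(t,\beta_j))\le h(G)$. The last two lemmas give
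\begin{equation}\label{Upper}
h(G_1)\le\sum_jh(G_1(t,\beta_j))\le\binom{3n}{n}\,\frac{4ng+n(n+1)h(G)}{M-5n}.
\end{equation}

\subsection{Completion of the proof}

Suppose that $u$ is not trivial and that some $u_i$ is non-constant. Then $h(G)\ge1$. We claim that
\begin{equation}\label{Lower}
h(G)\le(2n^3+1)\,h(G_1).
\end{equation}
This is clear if $G=G_1$. Otherwise apply Lemma \ref{Recover}. Each $b_i$ is an integer or a coefficient of $G_1$, so $\tau$ is an element of $L$ with at most $n\,h(G_1)$ poles. The linear form $P\mapsto P(\tau)$ then has height at most $kn\,h(G_1)$. As $m\le n$ and $k=2n$, inequality \eqref{Lower} follows.

From \eqref{Upper}, \eqref{Lower} and $h(G)\ge1$ we get
$$
M-5n\le n(2n^3+1)\binom{3n}{n}(4g+n+1).
$$
This contradicts the definition of $M$, and Theorem \ref{Buchi} is proved.

\section{Proof of Theorem \ref{Main}}

\subsection{A reduction}

We first recover the ring structure.

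\begin{lemma}\label{Multiplication}
Let $n\ge2$, and let $R$ be a subring of $L$ containing $x$. Let $A\subseteq R$ be a set of powerful elements which contains $y^n$ for all $y\in R$. Then multiplication is defined in $(R;0,1,+,A)$ by a positive existential formula with parameters $x$ and $x^2$. The formula depends only on $n$ and $g$.
\end{lemma}

\begin{proof}
Let $B(u_1,u_2)$ be the formula
\begin{equation}\label{B}
\exists u_3,\ldots,u_{2n^2}\ \bigwedge_P\ (P^n)[1,u_1,\ldots,u_{2n^2}]\in A,
\end{equation}
where $P$ runs over the polynomials of Theorem \ref{Buchi}. The formula $B(u,u^2)$ holds for every $u\in R$, with witnesses $u_i=u^i$. Conversely, $B(u,v)$ implies that $u\in K$ or $v=u^2$.

We claim that $v=u^2$ is equivalent to
$$
\exists y\ \bigwedge_{j=0}^2B(u+jx,\ v+2jy+j^2x^2).
$$
If $v=u^2$, take $y=ux$. Conversely, at most one of the three elements $u+jx$ is constant. So $(v-u^2)+2j(y-ux)=0$ for two values of $j$, and $v=u^2$. Finally, $w=uv$ is equivalent to $(u+v)^2=u^2+v^2+2w$.
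\end{proof}

From now on in this section, $A$ is as in Theorem \ref{Main}. Taking for $n$ one of the given primes, we obtain part (i). We may therefore use the field operations.

\subsection{A finiteness criterion}

The next lemma is an orbifold version of the theorem of de Franchis. We include the usual rigidity argument.

\begin{lemma}\label{Finite}
Let $\Sigma$ be a finite set of points of $C$. Only finitely many non-constant $u\in L$ have the property that none of $u-1,\ldots,u-5$ has a simple zero outside $\Sigma$.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Let $d$ be the degree of such a $u$. The five fibers of $u$ contain at most $|\Sigma|+5d/2$ points in total. The Riemann--Hurwitz formula gives
$$
5d/2-|\Sigma|\le 2d+2g-2,
$$
so $d$ is bounded.

Fix $d$. The morphisms $C\to\Pro^1$ of degree $d$ are parametrized by a scheme of finite type, and our property defines a constructible subset of it. If this subset is infinite, it contains a curve. Let $K'$ be an algebraic closure of the function field of that curve. The generic point gives a function $u\in K'(C)\setminus L$ of degree $d$ with the same property.

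Take a non-zero $K$-derivation $\delta$ of $K'$; its kernel is $K$. Extend it to $K'(C)$ so that it vanishes on $L$. The kernel of the extension is $L$, so $\delta u\ne0$. Moreover, $\delta$ preserves every local ring of $C_{K'}$. Since $\delta u=-u^2\delta(1/u)$, the function $\delta u$ has at most $2d$ poles.

Suppose that $u-j$ has a zero of order $e$ at $q$. If $q\notin\Sigma$, then $\delta u$ vanishes at $q$ to order at least $e-1\ge e/2$. If $q\in\Sigma$, there is a uniformizer at $q$ lying in $L$, so $\delta u$ vanishes to order at least $e$. Thus $\delta u$ has at least $5d/2$ zeros, a contradiction.
\end{proof}

\subsection{Coding the finite sets}

\begin{lemma}\label{CRT}
Let $S\subset L$ be finite.
\begin{enumerate}
\item[(a)] For every $z\in L\setminus S$ there is $w\ne0$ such that $w(u-z)\in A$ for all $u\in S$.
\item[(b)] If $S'\subset L$ is finite and disjoint from $S$, one can choose $z$ and $w$ in (a) so that $w(v-z)\notin A$ for all $v\in S'$.
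\end{enumerate}
\end{lemma}

\begin{proof}
Choose distinct primes $p_u$, for $u\in S$, such that $A$ contains all $p_u$-th powers. By the Chinese remainder theorem there are integers $e_u$ with
$$
e_u\equiv-1\pmod{p_u},\qquad e_u\equiv0\pmod{p_{u'}}\quad\text{for }u'\ne u.
$$
Put
$$
w=\prod_{u\in S}(u-z)^{e_u}.
$$
Then $w(u-z)$ is a $p_u$-th power for each $u\in S$. This proves (a).

For (b), take $y\in L$ such that $v-y$ is non-constant for all $v\in S'$. Put $z=y+c$ with $c\in\Z$. For all but finitely many $c$, we have $z\notin S$, and for each $v\in S'$ the zeros of $v-z$ are simple and avoid the zeros and poles of all the functions $u-v$ with $u\in S$. At such a zero, each $u-z=(u-v)+(v-z)$ is a unit, and hence so is $w$. Thus $w(v-z)$ has a simple zero and does not belong to $A$.
\end{proof}

For $\mathbf w=(w_1,\ldots,w_7,z,z')$, let $\varepsilon(u,\mathbf w)$ be the formula
$$
w_1\cdots w_6\ne0\ \wedge\ \bigwedge_{j=1}^5w_j(u-z-j)\in A\ \wedge\ w_6(u-z-x)\in A\ \wedge\ w_7(u-z')\in A.
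$$

\begin{lemma}\label{Family}
The sets $\{u\in L:\varepsilon(u,\mathbf w)\}$, for $\mathbf w\in L^9$, are exactly the finite subsets of $L$.
\end{lemma}

\begin{proof}
Suppose that $w_1,\ldots,w_6$ are non-zero. We show that the six conditions involving them already define a finite set. Let $\Sigma$ be the set of their zeros and poles. By Lemma \ref{Finite}, the first five conditions allow only finitely many $u$ with $u-z$ non-constant. If $u-z=c$ is constant, the sixth condition says that $w_6(c-x)\in A$. For all but finitely many $c$, the function $c-x$ has a simple zero outside $\Sigma$, and this condition fails.

Conversely, let $S$ be finite. Choose $z$ such that none of $z+1,\ldots,z+5,z+x$ lies in $S$. By Lemma \ref{CRT}(a), there are non-zero $w_1,\ldots,w_6$ for which the first six conditions hold on $S$. They define a finite set $S\cup S'$, with $S'$ disjoint from $S$. Lemma \ref{CRT}(b) provides $z'$ and $w_7$ which keep $S$ and remove $S'$.
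\end{proof}

This proves part (ii).

\subsection{Completion of the proof}

An element $m\in L$ belongs to $\N$ if and only if
\begin{equation}\label{Naturals}
\exists\mathbf w\ \Bigl(\varepsilon(m,\mathbf w)\wedge\forall u\,\bigl(\varepsilon(u,\mathbf w)\to u=0\vee\varepsilon(u-1,\mathbf w)\bigr)\Bigr).
\end{equation}
Indeed, for $m\in\N$ we can code the set $\{0,\ldots,m\}$. Conversely, a coded set is finite, so the sequence $m,m-1,m-2,\ldots$ must reach $0$.

Subtraction and multiplication are total functions with existentially definable graphs. So any quantifier-free formula using them is equivalent to a universal formula in the language $\{0,1,+,A,x,x^2\}$. Hence \eqref{Naturals} is an $\exists\forall$-formula of this language. The solvability in $\N$ of a polynomial equation is then expressed, effectively, by an $\exists\forall$-sentence. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich}, the $\exists\forall$-theory is undecidable.

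We remove the parameters by J. Robinson's device of inductive sets \cite{JRobinson}. Replace $x$ and $x^2$ by free variables in the formula just obtained. This gives a family of sets, definable without parameters, which has $\N$ as a member. So $\N$ is the intersection of those members which contain $0$ and are closed under $m\mapsto m+1$. Likewise, $\{(m,m^2):m\in\N\}$ belongs to a family definable without parameters. It is the intersection of those members which contain $(0,0)$ and are closed under $(m,y)\mapsto(m+1,y+2m+1)$. This proves (iii).

For (iv), we first note that one can quantify over finite sequences. Given $u_0,\ldots,u_r$, choose $y$ outside their $\Q$-span, and put
$$
S=\{u_i:0\le i\le r\},\qquad S'=\{u_i+iy:0\le i\le r\}.
$$
Then $u_i$ is the unique $u\in S$ with $u+iy\in S'$. The condition that a tuple $(S,S',y,r)$ determines a sequence in this way is first-order.

Now assume that $K$ is algebraically closed, so that $K\subseteq A$. Then $u\in K$ if and only if $u-j\in A$ for all $j\in\N$, because a non-constant function has finitely many critical values.

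For any $y\in L$, we have $u\in K[y]$ if and only if there is a sequence with $u_0=0$, $u_r=u$ and $u_{i+1}-yu_i\in K$ for $i<r$. Similarly, $u$ is integral over a definable subring $R$ if and only if there is a sequence with $u_0=1$, $u_r=0$ and $u_{i+1}-uu_i\in R$ for $i<r$.

Finally, given $q\in C$, the Riemann--Roch theorem provides a non-constant $y$ whose only zero is $q$. The local ring of $q$ is the integral closure in $L$ of the definable ring $K[y]_{(y)}$. This proves (iv), and Theorem \ref{Main} follows.

\section{Proof of Theorems \ref{Tenth} and \ref{Gap}}

\subsection{Proof of Theorem \ref{Tenth}}

We use the following theorem of Moret-Bailly \cite{MB}. If $Q$ is a finite non-empty set of closed points of $C$, then the ring $\Ocal_Q$ of functions regular along $Q$ has undecidable positive existential theory, in the language of rings with a suitable finite set of constants.

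Since $A$ contains the $k$-th powers, Lemma \ref{Multiplication} applies. It remains to give a positive existential definition of some $\Ocal_Q$. Choose a non-constant $y\in L$ with only simple zeros. Let $Q$ be its set of zeros, and put $m=k+\deg y$.

For $f\in L$ we claim that $yf^m\in A$ if and only if $f$ is a unit at no point of $Q$. If $f$ is a unit at some point of $Q$, then $yf^m$ has a simple zero there. Otherwise, every zero of $yf^m$ is a zero of $f$, and so has multiplicity at least $m-\deg y=k$. This proves the claim.

For $u\in L$ we have $1+yu^2\ne0$, because $-y$ is not a square. Put $f=yu^2/(1+yu^2)$. At a point of $Q$, the function $f$ vanishes if $u$ is regular and is a unit if $u$ has a pole. Therefore
$$
u\in\Ocal_Q\iff\exists f\ \bigl(f(1+yu^2)=yu^2\ \wedge\ yf^m\in A\bigr),
$$
and the theorem follows.

\subsection{Multiplication in the integers}

In this subsection we assume Conjecture \ref{V}. For a polynomial with integer coefficients, $h$ now denotes the logarithm of the largest absolute value of a coefficient. The constants $c_1,c_2,c_3$ depend only on $n$. Implied constants may depend on $n$ and $M$.

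\begin{lemma}\label{Arithmetic}
Let $F\in\Z[t]$ be monic of degree $n$, and suppose that $F(1),\ldots,F(M)$ are powerful. Then every simple root $\rho$ of $F$ satisfies
$$
(M-6)h(\rho)\le c_1h(F)+O(1).
$$
\end{lemma}

\begin{proof}
We may assume that $\rho\notin\{1,\ldots,M\}$. Let $E=\Q(\rho)$ and $D=|\mathrm{N}_{E/\Q}F'(\rho)|$. This is a positive integer divisible by $\operatorname{disc}E$. Each root of $F$ has absolute value at most $1+e^{h(F)}$, so $\log D\le n^2h(F)+O(1)$.

Let $\mathfrak p$ be a prime of $E$ dividing $\rho-\lambda$. If $\mathfrak p\nmid F'(\rho)$, the Taylor expansion of $F$ at $\rho$ gives $\ord_{\mathfrak p}(\rho-\lambda)=\ord_{\mathfrak p}F(\lambda)$. This is at least $2$, because $F(\lambda)$ is powerful. So these primes contribute at most $\frac M2h(\rho)+O(1)$ to the right side of Conjecture \ref{V}.

A prime dividing $F'(\rho)$, with residue characteristic larger than $M$, divides at most one of the $\rho-\lambda$. Hence the remaining primes contribute at most $\log D+O(1)$. Taking $\epsilon=1$, we obtain
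$$
(M-3)h(\rho)\le\frac M2h(\rho)+2\log D+O(1),
$$
which proves the lemma.
\end{proof}

\begin{lemma}\label{MultiplicationZ}
Let $n\ge2$. One positive existential formula defines multiplication in $(\Z;0,1,+,A)$ for all sets $A$ of powerful integers which contain the $n$-th powers.
\end{lemma}

\begin{proof}
Let $M>n^2+n+6$ be an integer, to be chosen below. Let $u$ be a non-trivial tuple of integers such that $G(a)$ is powerful for all $a\in\{1,\ldots,M\}^{2n+1}$. By Gauss's lemma, $G_1$ has integer coefficients.

For good $\beta$, Lemma \ref{Arithmetic} applied to $G(t,\beta)$ bounds the heights of all the roots of $G_1(t,\beta)$. Their sum is the logarithmic Mahler measure of $G_1(t,\beta)$, which bounds its coefficients. So Lemma \ref{Interpolation} gives
$$
h(G_1)\le\frac{c_2}{M-6}\,h(G)+O(1).
$$
The determinants in Lemma \ref{Recover} are integers. Hence either $G=G_1$, or $\log\max\{1,|\tau|\}\le n\,h(G_1)+O(1)$. In both cases
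$$
h(G)\le c_3h(G_1)+O(1).
$$
Choose $M$ so that also $M-6>c_2c_3$. Then $h(G)$ is bounded, so there is an integer $U$ with $|u_1|\le U$ for all such $u$.

Let $B$ be the formula \eqref{B} for this $M$. Then $B(u,u^2)$ always holds, and $B(u,v)$ implies that $v=u^2$ or $|u|\le U$. With $c=2U+1$, the relation $v=u^2$ is therefore equivalent to
$$
B(u,v)\wedge B(u+c,\ v+2cu+c^2).
$$
Neither $M$ nor $c$ depends on $A$. Multiplication is obtained from squaring as before.
\end{proof}

\subsection{Proof of Theorem \ref{Gap}}

Solvability of polynomial equations in $R$ is undecidable. For $\Z$ this is \cite{Matiyasevich}. For $K[x]$, with coefficients in $\Z[x]$, it is a theorem of Denef \cite{Denef}.

By Lemma \ref{Multiplication} or Lemma \ref{MultiplicationZ}, such an equation can be converted effectively into a conjunction of linear equations and conditions $\ell\in A$, with $\ell$ linear. This conjunction is solvable in $R$ exactly when the equation is. The same conjunction works whether $A$ is the set of $n$-th powers or the set of powerful elements.

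The $(n-1)$-st difference of $y^n$ has the form $n!\,y+c$ with $c\in\Z$. So there is a fixed integer linear form whose values at $n$-th powers cover $R$. When $R=\Z$, we append $n!$ further summands, each of which can be taken to be $0$ or $1$.

Replace every variable of the conjunction by this form in new unknowns. Replace every condition $\ell\in A$ by an equation between $\ell$ and a new unknown. The result is a linear system of the kind considered in Theorem \ref{Gap}. If the original equation is solvable, the system has a solution in $n$-th powers. If the system has a solution in powerful elements, the original equation is solvable. An algorithm as in the theorem would therefore decide the solvability of polynomial equations in $R$, which is impossible.

\begin{thebibliography}{99}

\bibitem{AHW} T. T. H. An, H.-L. Huang and J. T.-Y. Wang, \emph{Generalized B\"uchi's problem for algebraic functions and meromorphic functions}, Math. Z. 273 (2013).

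\bibitem{Denef} J. Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}, Trans. Amer. Math. Soc. 242 (1978).

\bibitem{Eisentraeger} K. Eisentr\"ager, \emph{Hilbert's tenth problem for function fields of varieties over $\C$}, Int. Math. Res. Not. (2004).

\bibitem{ES} K. Eisentr\"ager and A. Shlapentokh, \emph{Hilbert's tenth problem over function fields of positive characteristic not containing the algebraic closure of a finite field}, J. Eur. Math. Soc. 19 (2017).

\bibitem{Garcia} N. Garcia-Fritz, \emph{Representation of powers by polynomials and the language of powers}, J. London Math. Soc. 87 (2013).

\bibitem{KimRoush} K. H. Kim and F. W. Roush, \emph{Diophantine undecidability of $\C(t_1,t_2)$}, J. Algebra 150 (1992).

\bibitem{Matiyasevich} Yu. Matiyasevich, \emph{The Diophantineness of enumerable sets}, Dokl. Akad. Nauk SSSR 191 (1970).

\bibitem{MB} L. Moret-Bailly, \emph{Elliptic curves and Hilbert's tenth problem for algebraic function fields over real and $p$-adic fields}, J. Reine Angew. Math. 587 (2005).

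\bibitem{Pasten} H. Pasten, \emph{Representation of powers by polynomials over function fields and a problem of Logic}, arXiv preprint, July 2011.

\bibitem{Pasten2013} H. Pasten, \emph{Powerful values of polynomials and a conjecture of Vojta}, J. Number Theory 133 (2013).

\bibitem{PastenWang} H. Pasten and J. T.-Y. Wang, \emph{Extensions of B\"uchi's higher powers problem to positive characteristic}, Int. Math. Res. Not. (2015).

\bibitem{JRobinson} J. Robinson, \emph{Definability and decision problems in arithmetic}, J. Symbolic Logic 14 (1949).

\bibitem{RRobinson} R. M. Robinson, \emph{The undecidability of pure transcendental extensions of real fields}, Z. Math. Logik Grundlagen Math. 10 (1964).

\bibitem{Scanlon} T. Scanlon, \emph{Decidability of some complicated structures definable in $\C(t)$}, arXiv preprint, 2025.

\bibitem{Vojta1998} P. Vojta, \emph{A more general $abc$ conjecture}, Int. Math. Res. Not. (1998).

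\bibitem{Vojta2000} P. Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth problem}, Contemp. Math. 270 (2000).

\bibitem{Wu} Z. Wu, \emph{An explicit height bound for integer B\"uchi quintuples}, arXiv:2612.33538.

\bibitem{Report} \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.

\end{thebibliography}

\end{document}
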